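\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem,parskip}
\usepackage[in]{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheoremstyle{para}{2pt}{3pt}{}{}{\bfseries}{}{.5em}{\thmnumber{#2.}\thmnote{ #3.}}
\theoremstyle{para}
\newtheorem{pp}[thm]{}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\newcommand{\Bp}{B_{\mathrm{dR}}^+}
\newcommand{\Bd}{B_{\mathrm{dR}}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
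\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{No sheafification is needed for the $B_{\mathrm{dR}}^+$-Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\Bp$-affine Grassmannian of a group $G$ over a nonarchimedean local field $K$ arises from the presheaf quotient $LG/L^+G$ by \'etale sheafification. \v{C}esnavi\v{c}ius and Youcis proved that the analytic topology is enough when $G$ is reductive, and they asked whether, at least for totally isotropic $G$, the presheaf quotient is already a sheaf. We prove that it is, with no isotropy condition: the Grassmannian equals $LG/L^+G$ for every smooth affine $K$-group and for every reductive $\cO_K$-group. The proof degenerates $\Bp$ to a power series ring and rests on a homotopy invariance theorem for torsors over affinoid perfectoid spaces. For parahoric groups, where sheafification cannot in general be omitted, we show that the analytic topology still suffices.
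\end{abstract}

\maketitle
\tableofcontents

\section{The $\Bp$-affine Grassmannian and its presheaf version}\label{sec:intro}

The affine Grassmannian of a reductive group $G$ classifies $G$-torsors over $A\llbracket t\rrbracket$ equipped with a trivialization over $A(\!(t)\!)$. Such a pair comes from a loop in $G(A(\!(t)\!))$ exactly when the torsor is trivial. By \cite[Theorems 2.5 and 3.4]{Ces24}, this always happens Zariski locally on $A$, and it happens over $A$ itself if $G$ is \emph{totally isotropic}, that is, if Zariski locally $G$ has a parabolic subgroup whose image in each geometric simple factor of $G^{\mathrm{ad}}$ is proper.

The geometrization of the local Langlands correspondence \cite{SW20, FS24} uses the following analogue. Let $K$ be a nonarchimedean local field with ring of integers $\cO_K$, uniformizer $\pi$, and residue field $k$ of characteristic $p$. For a perfectoid Tate pair $(A,A^+)$ over $\cO_K$, set $\Ainf := W_{\cO_K}(A^{\flat+})$, choose a generator $\xi$ of the kernel of $\Ainf \to A^+$, and choose a pseudouniformizer $\varpi^\flat \in A^{\flat+}$. Then $\Bp(A)$ is the $\xi$-adic completion of $\Ainf[1/[\varpi^\flat]]$, and $\Bd(A) := \Bp(A)[1/\xi]$. Let $G$ be a smooth affine group over $\cO_K$, or over $K$, in which case we only allow $K$-algebras $A$. One sets $LG(A) := G(\Bd(A))$ and $L^+G(A) := G(\Bp(A))$, and $\Gr_G$ denotes the \'etale sheafification of $LG/L^+G$. By \cite[Proposition 19.1.2]{SW20} or \cite[Proposition 2.1]{CY24}, the set $\Gr_G(A)$ classifies pairs $(\cE,\iota)$ of a $G$-torsor $\cE$ over $\Bp(A)$ and a section $\iota \in \cE(\Bd(A))$. A pair lies in $LG(A)/L^+G(A)$ if and only if $\cE$ is trivial or, equivalently by smoothness, if and only if $\cE|_A$ is trivial.

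\v{C}esnavi\v{c}ius and Youcis showed in \cite[Theorem 3.1]{CY24} that, for reductive $G$, this holds locally for the analytic topology of $\Spa(A,A^+)$. They left open whether localization is needed at all, even for totally isotropic $G$, and whether their theorem extends to parahoric groups. We answer both questions. Our main result, Theorem~\ref{thm:main}, is that
\[
\Gr_G(A) = G(\Bd(A))/G(\Bp(A))
\]
for \emph{every} smooth affine $K$-group $G$ and for every reductive $\cO_K$-group $G$. In particular, this includes anisotropic groups, such as the norm one group of a division algebra. Parahoric groups are treated in Proposition~\ref{prop:parahoric} and Remark~\ref{rem:Iwahori}.

The method of \cite{Ces24} is to extend $\cE$ to $\bP^1_A$. This is not available in mixed characteristic, where $\Bp(A)$ has no natural $A$-algebra structure. However, after rescaling $\xi$, the ring $\Bp(A)$ has an integral model that is congruent to $A^+\llbracket t\rrbracket$ to high order, much as in Bando's interpolation between mixed and equal characteristic Grassmannians \cite{Ban23}. In \S\ref{sec:degenerate}, we use this to connect $\cE|_A$ to the trivial torsor by a family over the closed unit disc. The family exists only after pullback to a tower of disc bundles, an integral form of Jouanolou's device \cite{Jou73}.

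We therefore need invariance of torsors under the closed unit disc. This fails over smooth affinoids already for line bundles, see \cite{KST16}. Over perfectoid spaces, we prove the version that we need in Theorem~\ref{thm:homotopy}; related results in $K$-theory are in \cite{AMM22}. As in Grauert's Oka principle \cite{Gra58}, the heart of the matter is a Runge approximation statement, Theorem~\ref{thm:Runge}. That statement does assume isotropy. We nevertheless reach anisotropic groups because a simple group acquires a proper parabolic on every Schubert stratum except the smallest one, and because each gluing step requires approximation on only one of the two pieces being glued.

\section{Approximation and torsors over the projective line}\label{sec:tools}

We collect the known results that we use and deduce from them the criterion of Lemma~\ref{lem:circle}. In \S\S\ref{sec:tools}--\ref{sec:descent}, we let $H$ be a simply connected semisimple group over $K$ or, where indicated, over $\cO_K$.

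\begin{pp}[Affinoid perfectoid spaces]\label{pp:perfd}
For an affinoid perfectoid $X$, we write $H(X) := H(\cO(X))$. Torsors over $X$ are torsors over $\Spec \cO(X)$; they glue along rational covers \cite[Theorem 19.5.2]{SW20}. We let $X \times \bD$ be the affinoid perfectoid with ring $\cO(X)\la s^{1/p^\infty}\ra$.

A \emph{simple Laurent cover} of $X$ consists of $U = \{|f| \le 1\}$ and $V = \{|f| \ge 1\}$ for some $f \in \cO(X)$. In this situation, $\cO(V) \to \cO(U \cap V)$ has dense image. A \emph{Laurent cover} is the common refinement of finitely many simple ones. For every open cover of $X$, there is a Laurent cover on each member of which the given cover is refined by a Laurent cover \cite[Lemma 2.4.19]{KL15}.

The Zariski closed subspace $Z = V(I)$ cut out by an ideal $I \subset \cO(X)$ is the affinoid perfectoid inverse limit of the $\{|f_1|, \dotsc, |f_l| \le 1\}$ with $f_i \in I$. The map $\cO^+(X) \to \cO^+(Z)$ is almost surjective \cite[Theorem 7.4 and Remark 7.5]{BS22}. For $h \in \cO(X)^\flat$, we write $V(h) := V(h^\sharp)$.
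\end{pp}

\begin{pp}[Approximation]\label{pp:approx}
The \emph{completed limit} of a filtered direct system of uniform, complete Tate pairs $(B_i, B_i^+)$ with a pseudouniformizer $\varpi$ is $B := (\varinjlim B_i^+)^\wedge[1/\varpi]$. For a smooth affine scheme $Y$ over some $B_i$, the image of $\varinjlim Y(B_i)$ in $Y(B)$ is dense. Moreover, every $H$-torsor over $B$ descends to some $B_i$. See \cite[Proposition 5.4.21 and Theorem 5.8.14]{GR03} or \cite[Theorem 2.2.2 and Corollary 2.1.22]{BC22}. In particular, a torsor over $B_i$ that trivializes over $B$ does so over some $B_j$.
\end{pp}

\begin{pp}[Small elements]\label{pp:small}
Fix a smooth $\cO_K$-model of $H$ (namely, $H$ itself if it is an $\cO_K$-group) and coordinates on its formal group. For a uniform, complete Tate pair $(B,B^+)$ with a pseudouniformizer $\varpi$, they identify $(\varpi B^+)^{\dim H}$ with an open subgroup of $H(B)$. This has two consequences.
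\begin{enumerate}[label=(\alph*)]
\item For a Zariski closed $Z \subset X$, the elements of $H(Z)$ with coordinates in $\varpi^2\cO^+(Z)$ lift to $H(X)$.
\item (Cartan's lemma.) Consider maps $B_1 \to B \leftarrow B_2$ of such pairs for which $\varpi$ kills the cokernel of $B_1^+ \oplus B_2^+ \to B^+$. For $l \ge 3$, every element of $H(B)$ with coordinates in $\varpi^l B^+$ is a product $h_1h_2$, where $h_i \in H(B_i)$ has coordinates in $\varpi^{l-1}B_i^+$.
\end{enumerate}
For (b), one splits the coordinates additively, which leaves an error in $\varpi^{2l-2}B^+$, and iterates. By the almost acyclicity of $\cO^+$, part (b) applies to simple Laurent covers of affinoid perfectoids.
\end{pp}

\begin{pp}[Torsors over $\bP^1$]\label{pp:P1}
Let $\Lambda$ be a $K$-algebra and let $\cF$ be an $H$-torsor over $\bP^1_\Lambda$.
\begin{enumerate}[label=(\alph*)]
\item If $H_\Lambda$ is totally isotropic and $\cF$ is trivial at infinity, then $\cF|_{\bA^1_\Lambda}$ is trivial \cite[Theorem 4.2]{CF23}.
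\item The locus in $\Spec \Lambda$ over which the geometric fibers of $\cF$ are trivial is open, and over it $\cF$ is pulled back from the base, see \cite[Section 3]{CF23}.
\end{enumerate}
We write $B\la |x| \le \rho\ra$ and $B\la |x| = \rho\ra$ for the rings of functions on the usual, nonperfectoid, disc and circle of radius $\rho$ over a Banach algebra $B$. Gluing with the trivial torsor over $\{|x| \ge \rho\}$ and applying relative GAGA \cite{Kop74} to the associated vector bundles gives the following.
\begin{enumerate}[label=(\alph*), start=3]
\item For an affinoid algebra $B$ over a nonarchimedean field $F \supset K$ and $\rho \in |F^\times|$, an $H$-torsor over $B\la |x| \le \rho\ra$ that trivializes over $B\la |x| = \rho\ra$ extends to a torsor over $\bP^1_B$ that is trivial at infinity.
\end{enumerate}
\end{pp}

\begin{pp}[Polynomial elements]\label{pp:poly}
Let $\Lambda \to B$ be a $K$-algebra map to a Banach $K$-algebra. An element of $H(B)$ is \emph{$\Lambda$-polynomial} if it is a limit of elements of the form
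\[
\tau(b_1, \dotsc, b_N) \quad\text{with}\quad N \ge 0, \quad \tau \in H(\Lambda[X_1, \dotsc, X_N]), \quad b_i \in B.
\]
Such elements form a closed subgroup that is functorial in $B$. If $\Lambda = K$, we call them \emph{polynomial}.

Suppose that $H$ is split. Since it is simply connected, every point of the big cell is a product of points of root groups. Thus, the polynomial elements form an open subgroup of $H(B)$, which is all of $H(B)$ when $B$ is a field. Moreover, polynomiality \emph{spreads out}: in the setting of \S\ref{pp:approx}, if $\gamma \in H(B_i)$ becomes polynomial over $B$, then it does so over some $B_j$. Indeed, for suitable $\tau$ and $b_1, \dotsc, b_N \in \varinjlim B_j$, the element $\gamma\,\tau(b_1, \dotsc, b_N)^{-1}$ lies in the big cell over $B$, so also over some $B_j$.
\end{pp}

The next lemma combines a modification of torsors along a finite \'etale subscheme of $\bP^1$, as in \cite{FP15}, with Quillen's dilation trick \cite{Qui76}. A \emph{geometric point} of a Banach $K$-algebra is a bounded map to a complete, algebraically closed extension of $K$.

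\begin{lemma}\label{lem:circle}
Let $\Lambda \to B$ be a $K$-algebra map to a uniform Banach $K$-algebra with $H_\Lambda$ totally isotropic, and let $\rho > 1$. Let $Q \in \Lambda[t]$ be monic of degree $d$, with its discriminant and $Q(0)$ units. Suppose that there are real numbers $a \ge b > 0$ with $(a/b)^d < \rho$ such that, at every geometric point of $B$, the roots of $Q$ have absolute value $a$ and pairwise distance $b$. Set $\Lambda' := \Lambda[t]/(Q)$ and $B' := B[t]/(Q)$. If
\[
\gamma \in H(B\la |s| \le \rho\ra) \quad\text{becomes $\Lambda'$-polynomial over}\quad B'\la |s| = \rho\ra,
\]
then $\gamma(1)\gamma(0)^{-1} \in H(B)$ is $\Lambda$-polynomial.
\end{lemma}

\begin{proof}
Let $\alpha \in \Lambda'$ be the class of $t$, and set $\lambda(t) := Q(0)/Q(t)$ and $r := a^d/(b^{d-1}\rho) < b$. At a geometric point $B \to C$, the closed discs of radius $r$ around the roots of $Q$ are disjoint and avoid $0$, and $|\lambda| = \rho$ on their boundary circles. Thus, $|\lambda| \le \rho$ on the complement $\Omega \subset \bP^1_C$ of the corresponding open discs.

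By assumption, $\gamma(\lambda(\alpha + z)) \in H(B'\la |z| = r\ra)$ is $\Lambda'$-polynomial. Laurent polynomials are dense in $B'\la |z| = r\ra$. So, given $\epsilon > 0$, we find a polynomial $\Lambda$-algebra $P$, a $\Lambda$-map $P \to B$, and an element
\[
\delta \in H((P \otimes_\Lambda \Lambda')[z^{\pm 1}])
\]
whose image is within $\epsilon$ of $\gamma(\lambda(\alpha + z))$. The completion of $P[t]$ along $Q$ is $(P \otimes_\Lambda \Lambda')\llbracket z \rrbracket$, with $t = \alpha + z$. Beauville--Laszlo gluing gives an $H$-torsor $\cF$ over $\bP^1_P$ that is trivialized away from $\{Q = 0\}$ and for which $\delta$ extends to a section over this completion. We regard sections of $\cF$ as $H$-valued functions away from $\{Q = 0\}$.

Consider a geometric point $B \to C$, enlarging $C$ so that $r \in |C^\times|$. Every function on the boundary circles is a sum of a function on $\Omega$ and a function on the closed discs, neither of larger norm. Thus, for small $\epsilon$, by \S\ref{pp:small}(b), we have $\gamma(\lambda)^{-1}\delta = h_1h_2$ with $h_1$ defined on $\Omega$ and $h_2$ on the discs. Both factors tend to $1$ as $\epsilon \to 0$, uniformly in the geometric point. The sections $\gamma(\lambda)h_1$ and $\delta h_2^{-1}$ glue, so, by GAGA, $\cF$ is trivial over $\bP^1_C$. Since $\lambda(0) = 1$ and $\lambda(\infty) = 0$, its unique section with value $1$ at $\infty$ has a value at $0$ that is uniformly close to $\gamma(1)\gamma(0)^{-1}$.

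Every maximal ideal of $B$ is the kernel of a geometric point, so $\Spec B$ maps into the open locus of \S\ref{pp:P1}(b). The ideal of the complement of this locus then generates the unit ideal of $B$. After adjoining variables to $P$, we thus find a $\theta \in P$ that maps to $1 \in B$ such that $\cF$ has a section $\sigma$ over $\bP^1_{P[1/\theta]}$ with $\sigma(\infty) = 1$. Since $B$ is uniform, the image of $\sigma(0)$ in $H(B)$ tends to $\gamma(1)\gamma(0)^{-1}$ as $\epsilon \to 0$. It remains to lift this image to $H(P)$.

By \S\ref{pp:P1}(a), the torsor $\cF$ is trivial over $\bA^1_P$, so also at $t = 1$, and hence over $\bP^1_P \setminus \{t = 1\} = \Spec P[w]$, where $w := 1/(1-t)$. Choose a section $\sigma'$ over the latter with value $1$ at $t = \infty$. Then $\sigma = \sigma'\beta(w)$ with $\beta \in H(P[1/\theta][w])$ and $\beta(0) = 1$. For large $M$, the element $\beta(\theta^Mw)$ lifts to $H(P[w])$, because $P \oplus wP[1/\theta][w]$ is the direct limit of copies of $P[w]$ along $w \mapsto \theta w$. We multiply $\sigma'$ by this lift and evaluate at $w = 1$, that is, at $t = 0$. Since $\theta$ maps to $1$, the result is the desired element of $H(P)$.
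\end{proof}

\section{Paths over perfectoid spaces are polynomial}\label{sec:Runge}

A \emph{path} over an affinoid perfectoid $X$ is a $\gamma \in H(X \times \bD)$ with $\gamma(0) = 1$. A \emph{family} over $X$ is an $H$-torsor over $X \times \bD$ that is trivial locally on $X$ and is equipped with a section along $\{s = 0\}$. A \emph{trivialization} of a family is a section that extends the given one. It exists as soon as the torsor is trivial, and any two trivializations differ by a path. Our aim in this section is to approximate paths, which is useful for the following reason.

\begin{lemma}\label{lem:glue}
Let $H$ be defined over $K$ or over $\cO_K$, and let $X = U \cup V$ be a simple Laurent cover such that paths over $V$ are dense among paths over $U \cap V$. If a family over $X$ is trivial over $V$, then each of its trivializations over $U$ is a limit of restrictions of trivializations over $X$.

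The density assumption holds if every path over $U \cap V$ is $\cO(V)$-polynomial.
\end{lemma}

\begin{proof}
Choose a trivialization over $V$ for which the transition path $\gamma$ is close to $1$. By \S\ref{pp:small}(b), we have $\gamma = h_1h_2$ with $h_1 \in H(U \times \bD)$ and $h_2 \in H(V \times \bD)$ close to $1$. We may replace them by the paths $h_1h_1(0)^{-1}$ and $h_2(0)^{-1}h_2$. After correction by these paths, the two trivializations glue. For the last claim, approximate the $b_i$ of \S\ref{pp:poly} by functions on $V \times \bD$ and divide by the value at $s = 0$.
\end{proof}

We begin with polydiscs. For vector bundles, part (b) below goes back to L\"utkebohmert \cite{Lut77}.

\begin{prop}\label{prop:polydisc}
Suppose that $H$ is split, and let $F$ be a perfectoid field over $K$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item Every element of $H(\bD^N_F)$ is polynomial.
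\item Every $H$-torsor over $\bD^N_F$ that is trivial at the Gauss point is trivial.
\end{enumerate}
\end{prop}

\begin{proof}
We induct on $N$, for all $F$ at once, the case $N = 0$ being clear. Let $x$ be the last coordinate. By \S\ref{pp:approx}, after replacing the coordinates by their $p$-power roots, we may assume that the element $\gamma$ in (a), or the torsor in (b), is defined over $B_0\la |x| \le \rho\ra$, where $B_0 := F\la x_1, \dotsc, x_{N-1}\ra$ and $\rho > 1$.

Let $F'$ be the completed residue field at the Gauss point of $\bD_F$. The ring $\cO(\bD^{N-1}_{F'})$ is the completed limit of the rings $B_0 \widehat{\otimes}_F \cO(\Omega)$, taken over further root extractions and over affinoid neighborhoods $\Omega$ of the Gauss point in the Berkovich $x$-line. By the inductive hypothesis and spreading out, we may assume that $\gamma$ is polynomial, or that the torsor is trivial, over one of these rings. After decreasing $\rho$, we have $\rho \in |F^\times|$ and $\{1 < |x| \le \rho\} \subset \Omega$. Now (b) follows from \S\ref{pp:P1}(c) and \S\ref{pp:P1}(a).

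For (a), choose $c \in F$ with $1 < |c| < \rho$ and set $B := B_0\la x\ra$. The element $\gamma(c + (x - c)s)$ is defined over $B\la |s| \le \rho/|c|\ra$. It is polynomial on the boundary circle because $|c + (x - c)s| = \rho$ there. By Lemma~\ref{lem:circle} with $\Lambda = K$ and $Q = t - 1$, the element $\gamma(x)\gamma(c)^{-1}$ is polynomial. So is $\gamma(c)$, since $c \in \Omega$.
\end{proof}

The passage to hypersurfaces is where $p$-power roots are decisive.

\begin{lemma}\label{lem:lift}
Let $X$ be an affinoid perfectoid over a perfectoid field $F \supset K$, and let $h \in \cO(X)^\flat$. If every family over $X$ is trivial, then paths over $X$ are dense among paths over $V(h)$.
\end{lemma}

\begin{proof}
We scale $h$ so that $|h| \le 1$. By \S\ref{pp:approx}, it suffices to lift a path over $V(h)$ that comes from an element $\gamma$ with $\gamma(0) = 1$ on the perfectoid disc of some radius $\rho > 1$ over some $U := \{|h| \le \epsilon\}$ with $\epsilon \in |F^\times|$. Set $V := \{|h| \ge \epsilon\}$, choose a power $q$ of $p$ with $\epsilon^{1/q} \ge 1/\rho$, and set $e := (h^{1/q})^\sharp$.

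Then $\gamma(s/e)$ is a path over $U \cap V$, and it defines a family over $X$. Since this family is trivial, there are paths $\gamma_U$ over $U$ and $\gamma_V$ over $V$ with $\gamma_U(s)\gamma(s/e) = \gamma_V(s)$. Since $|e| \le 1$, we may substitute $es$ for $s$. The paths $\gamma_U(es)\gamma(s)$ and $\gamma_V(es)$ then glue to a path over $X$. It agrees with $\gamma$ on $V(h)$, where $e$ vanishes together with its roots.
\end{proof}

\begin{prop}\label{prop:split}
If $H$ is split and $X$ is an affinoid perfectoid over a perfectoid field $F \supset K$, then every path over $X$ is polynomial.
\end{prop}

\begin{proof}
Say that $X$ is \emph{of type $r$} if, for some $F$, some rational subset $T \subset \bD_F$, some $N \ge 0$, and some $h_i \in \cO(T \times \bD^N)^\flat$, it has the form
\[
X = V(h_1, \dotsc, h_r) \subset T \times \bD^N.
\]
We prove the following statements by a joint induction on $r$.
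\begin{itemize}
\item[$(\mathrm{P}_r)$] Every path over a space of type $r$ is polynomial.
\item[$(\mathrm{T}_r)$] Every family over a space of type $r$ is trivial.
\end{itemize}

For $(\mathrm{P}_0)$, we may assume that $T$ is connected. Its tilt is the perfection of a connected affinoid subdomain of $\bA^1_{F^\flat}$. Geometrically, this subdomain is a Galois orbit of closed discs with finitely many open discs removed \cite[Section 9.7.2]{BGR84}. So its complement is a finite \emph{disjoint} union of sets $\{|f_i| > 1\}$, where each $f_i$ is a polynomial or the inverse of a polynomial. The subdomain is therefore $\{|\sum f_i| \le 1\}$. Writing $\sum f_i = f/g$ with coprime polynomials $f$ and $g$, we get
\[
T \times \bD^N \cong V(f(x) - yg(x)) \subset \bD^{N+2}_F.
\]
Thus, $(\mathrm{P}_0)$ follows from Lemma~\ref{lem:lift} and both parts of Proposition~\ref{prop:polydisc}.

To deduce $(\mathrm{T}_r)$ from $(\mathrm{P}_r)$, we induct on $N$. A family over $X$ is trivial locally on $T$. For $N = 0$, this holds by definition. For $N > 0$, the fibers of $X \to T$ are of type $r$ over the completed residue fields of $T$, with $N - 1$ in place of $N$, so it follows from the inductive hypothesis and \S\ref{pp:approx}. The preimage in $X$ of any rational subset of $T$ is again of type $r$. So, by $(\mathrm{P}_r)$ and Lemma~\ref{lem:glue}, triviality descends along the preimage of any simple Laurent cover of such a subset. By \S\ref{pp:perfd}, the family is trivial.

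Finally, $(\mathrm{P}_r)$ and $(\mathrm{T}_r)$ imply $(\mathrm{P}_{r+1})$ by Lemma~\ref{lem:lift}.

A general $X$ has a map to $\bD^I_F$ for each finite set $I$ of power-bounded elements of $\cO(X)^\flat$. As one sees after tilting, $\cO(X)$ is the completed limit of the rings of those domains $\{|f_1|, \dotsc, |f_r| \le 1\} \subset \bD^I_F$, with $f_i \in \cO(\bD^I_F)^\flat$, that contain the image of $X$ (here we may take $\cO^+(X) = \cO(X)^\circ$). Such a domain is isomorphic to $V(y_1 - f_1, \dotsc, y_r - f_r) \subset \bD^I_F \times \bD^r$, so it is of type $r$. We conclude by \S\ref{pp:approx}.
\end{proof}

We now remove the splitness assumption and the perfectoid base field.

\begin{thm}\label{thm:Runge}
Let $\Lambda \to B$ be a continuous map of perfectoid $K$-algebras with $H_\Lambda$ totally isotropic. Every path over $B$ is $\Lambda$-polynomial.
\end{thm}

\begin{proof}
By \S\ref{pp:approx}, after replacing $s$ by a $p$-power root, we may assume that the path $\gamma$ is defined over $B\la |s| \le \rho\ra$ for some $\rho > 1$ in $|\overline{K}^\times|$. The completed limit of the $B \otimes_K L$, where $L/K$ ranges over the finite Galois extensions, is perfectoid and contains a completed algebraic closure of $K$. We apply Proposition~\ref{prop:split} over this limit, with a rescaled $s$ and with $K$ replaced by a splitting field of $H$. By spreading out, after a further root extraction, $\gamma$ becomes $L$-polynomial over $(B \otimes_K L)\la |s| \le \rho\ra$ for some $L$.

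The Galois group of $L/K$ is solvable, so $L$ is reached by a tower of cyclic extensions of prime degree. By descending this tower, it suffices to prove the following for a cyclic $L/K$ of prime degree $d$ and $1 < \rho' < \rho$: if $\gamma$ is $\Lambda_L$-polynomial over $B_L\la |s| \le \rho\ra$, then it is $\Lambda$-polynomial over $B\la |s| \le \rho'\ra$.

For this, we apply Lemma~\ref{lem:circle} over $B\la |s| \le \rho'\ra$ to the function $s' \mapsto \gamma(ss')$ on the disc of radius $\rho/\rho'$. We need an $\alpha \in \Lambda_L$ and constants $a \ge b > 0$, with $a/b$ as close to $1$ as we wish, such that
\[
|\alpha| = a \quad\text{and}\quad |\sigma\alpha - \alpha| = b \quad\text{for}\quad 1 \ne \sigma \in \mathrm{Gal}(L/K)
\]
at every geometric point of $\Lambda_L$. Indeed, then $Q := \prod_\sigma (t - \sigma\alpha)$ is as required and $\Lambda[t]/(Q) \cong \Lambda_L$.

If $d \ne p$, then $L/K$ is unramified or is totally and tamely ramified. We take for $\alpha$ a lift of a generator of the residue field or a uniformizer, respectively, and get $a = b$.

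If $d = p$, then the tilt of the $\bZ/p$-torsor $\Lambda_L/\Lambda$ is an Artin--Schreier cover. So there is a $y \in \Lambda_L^\flat$ with $\sigma y = y + 1$ for a generator $\sigma$. The ring $\Lambda^\flat$ has a pseudouniformizer of constant absolute value (in characteristic $0$, see \cite[Lemma 3.9]{BMS18}). After adding a large negative power of it to $y$, we may assume that $|y|$ is a constant $c > 1$. Set $\alpha := (y^{1/q})^\sharp$ for a large power $q$ of $p$. Then $|\alpha| = c^{1/q}$ and $\sigma^i\alpha = (y^{1/q} + i)^\sharp$. Since $(-)^\sharp$ is multiplicative and is additive modulo $p$ on power-bounded elements,
\[
|\sigma^i\alpha - \alpha - i^\sharp| \le |p|\,c^{1/q} < 1.
\]
Thus, we may take $a = c^{1/q}$ and $b = 1$.
\end{proof}

\section{Homotopy invariance and descent along disc bundles}\label{sec:descent}

In this section, $H$ is defined over $K$ or over $\cO_K$, and $S$ is an affinoid perfectoid over the same ring. We call a Zariski closed $Z \subset S$ \emph{admissible} if there is a chain of Zariski closed immersions
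\[
Z = Z_0 \subset Z_1 \subset \dotsb \subset Z_N = S
\]
with the following property: for every $i \ge 1$ and every affinoid perfectoid $T$ over $Z_i \setminus Z_{i-1}$, the group $H_{\cO(T)}$ is totally isotropic and $\pi$ is either zero or a unit in $\cO(T)$. This notion is stable under base change in $S$. It imposes no condition on $H$ over $Z$ itself.

\begin{thm}\label{thm:homotopy}
For an admissible $Z \subset S$ and a family over $S$, every trivialization over $Z$ extends to a trivialization over $S$.
\end{thm}

\begin{proof}
By induction along the chain, we may assume that $N = 1$. Let $V \subset S$ be a rational subset disjoint from $Z$. Theorem~\ref{thm:Runge} applies with $\Lambda = \cO(V)$: if $\pi$ vanishes on $V$, then $H_\Lambda$ comes from $k$, and we use the local field $k(\!(\varpi)\!) \subset \Lambda$ in place of $K$, where $\varpi$ is a pseudouniformizer. The same holds for the rational subsets of $V$. Thus, by Lemma~\ref{lem:glue} and \S\ref{pp:perfd}, the family is trivial over $V$.

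By \S\ref{pp:approx}, the given trivialization over $Z$ is approximated arbitrarily well by one over some
\[
S_l, \quad\text{where}\quad S_j := \{|f_1|, \dotsc, |f_j| \le 1\} \quad\text{and}\quad f_1, \dotsc, f_l \in \cO(S) \text{ vanish on } Z.
\]
The space $S_{j-1}$ has a simple Laurent cover by $S_j$ and $V_j := S_{j-1} \cap \{|f_j| \ge 1\}$, and $V_j$ is disjoint from $Z$. So the family is trivial over $V_j$, and paths over $S_j \cap V_j$ are $\cO(V_j)$-polynomial. We apply Lemma~\ref{lem:glue} for $j = l, \dotsc, 1$ to get a trivialization over $S_0 = S$ that is as close as we wish to the given one on $Z$. By \S\ref{pp:small}(a), the path over $Z$ by which the two differ lifts to $H(S \times \bD)$, and hence to a path over $S$. We use this lift to correct the trivialization.
\end{proof}

\begin{pp}[Disc bundles]\label{pp:bundles}
The \emph{disc bundle} associated to an $f \in \cO(S)^\flat$ is the rational subset
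\[
\wt{S} := \{|wf| \le 1, \ |f(1 - wf)| \le 1\} \subset S \times \bD,
\]
where $w$ is the coordinate on the tilt of $\bD$. A \emph{tower} over $S$ is a finite composition of disc bundles.

A \emph{formal cover} of $S$ is a cover by the sets $U_i = \{|a_i| = 1\}$ for finitely many $a_i \in \cO^+(S)$ that generate the unit ideal. The ring $\cO^+(U_i)$ is the completion of $\cO^+(S)[1/a_i]$, so a formal cover comes from a Zariski cover of $\Spf \cO^+(S)$. Formal covers of $S$ correspond to those of $S^\flat$.
\end{pp}

\begin{lemma}\label{lem:tower}
Every open cover of $S$ is refined by a formal cover after pullback to some tower.
\end{lemma}

\begin{proof}
We work with tilts. On the disc bundle associated to $f$, the sets $\{|wf| = 1\}$ and $\{|1 - wf| = 1\}$ constitute a formal cover. We have $|f| \ge 1$ on the first and $|f| \le 1$ on the second. Iterating this settles the case of Laurent covers.

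By \S\ref{pp:perfd}, we may therefore assume that $S$ has a formal cover on each member $\{|a| = 1\}$ of which the given cover is refined by a Laurent cover. A function $f$ on $\{|a| = 1\}$ is at distance $< 1$ from some $b/a^N$ with $b \in \cO(S)$, and $f$ and $b$ define the same simple Laurent cover of $\{|a| = 1\}$. It remains to apply the case already settled to the Laurent cover of $S$ defined by the finitely many resulting $b$.
\end{proof}

\begin{prop}\label{prop:descent}
Let $Z \subset S$ be admissible, let $E$ be an $H$-torsor over $S$, and let $e \in E(Z)$. If the pullback of $e$ extends to a section $\wt{e}$ of $E$ over some tower $\wt{S} \to S$, then $e$ extends to a section over $S$.
\end{prop}

\begin{proof}
By induction, we may assume that $\wt{S}$ is the disc bundle associated to some $f$. It has the section $w = 0$ over $U := \{|f| \le 1\}$ and the section $w = 1/f$ over $V := \{|f| \ge 1\}$. Pulling $\wt{e}$ back along them gives $e_U \in E(U)$ and $e_V \in E(V)$, both equal to $e$ along $Z$. The pullback of $\wt{e}$ along the map $(U \cap V) \times \bD \to \wt{S}$ given by $w = s/f$ is $e_U\gamma$ for a path $\gamma$ over $U \cap V$. This path equals $1$ along $Z$, and $e_V = e_U\gamma(1)$.

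The family over $S$ glued by $\gamma$ has a tautological trivialization over $Z$. By Theorem~\ref{thm:homotopy}, there are paths $\gamma_U$ over $U$ and $\gamma_V$ over $V$, both equal to $1$ along $Z$, with $\gamma_U = \gamma\gamma_V$. The sections $e_U\gamma_U(1)$ and $e_V\gamma_V(1)$ then glue to an extension of $e$.
\end{proof}

\section{The degeneration to power series}\label{sec:degenerate}

We turn to constructing the family to which we will apply \S\ref{sec:descent}. We treat two cases together.
\begin{itemize}
\item In the \emph{generic case}, $K'/K$ is a finite separable extension, $G$ is a reductive $K'$-group, $S = \Spa(A,A^+)$ is an affinoid perfectoid over $K'$, and $\varpi := \pi \in \Ainf$.
\item In the \emph{integral case}, $K'/K$ is a finite unramified extension, $G$ is a reductive $\cO_{K'}$-group, $S = \Spa(A,A^+)$ is an affinoid perfectoid over $\cO_{K'}$, and $\varpi := [\varpi^\flat] \in \Ainf$.
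\end{itemize}
By \'etaleness, $\Bp(A)$ is the same whether it is formed relative to $K$ or to $K'$. We form $\Ainf$ and $\xi$ relative to $K$, and we use the images of the same $\xi$ and $\varpi$ for every affinoid perfectoid over $S$.

We assume that the derived group $H$ of $G$ is simply connected, and we fix a cocharacter $\nu\colon \bG_m \to G/H$. We also fix an $x = (\cE,\iota) \in \Gr_G(A)$ \emph{of degree $\nu$}, in the sense that $\iota\nu(\xi)$ extends to a section of $\cE/H$ over $\Bp(A)$. For $m > 0$, set
\[
t := \xi/\varpi^m \in \Bp(A).
\]
Then $\iota\nu(t)$ is also a section of $\cE/H$ over $\Bp(A)$. Its preimage in $\cE$ is an $H$-torsor, whose restriction to $A$ we denote by $E_m$. This is a reduction of $\cE|_A$ to $H$.

\begin{pp}[An integral model of $\Bp$]\label{pp:R}
Let $R = R(S) \subset \Bp(A)$ be the subring of the sums $\sum_{i \ge 0} a_it^i$ with $a_i \in \Ainf$. Such a sum lies in $t\Bp(A)$ if and only if $a_0$ is a multiple of $\xi = \varpi^mt$. Applying this repeatedly, we see that $R \cong \Ainf\llbracket T\rrbracket/(\varpi^mT - \xi)$, that $R$ is $t$-adically complete, and that
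\begin{equation}\label{eqn:R}
R/tR \cong A^+, \qquad R[1/t] \cap \Bp(A) = R, \qquad R/\varpi^mR \cong (A^+/\varpi^m)\llbracket t\rrbracket.
\end{equation}

There is a constant $c_0$ such that, for $m > c_0$, the ring $R$ is an $\cO_{K'}$-subalgebra of $\Bp(A)$ and the map $R \to (A^+/\varpi^{m - c_0})\llbracket t\rrbracket$ is $\cO_{K'}$-linear. The same $c_0$ then works for all affinoid perfectoids over $S$. In the integral case, $c_0 = 0$ works because $\Ainf$ is an $\cO_{K'}$-algebra. In the generic case, write $\cO_{K'} = \cO_K[X]/(\Phi)$, choose $c_1$ with $\pi^{c_1} \in (\Phi, \Phi')$, and lift the image of $X$ in $A^+$ to an $\alpha_0 \in \Ainf$. Then $\Phi(\alpha_0) \in \pi^mtR$, so $\Phi'(\alpha_0)$ divides $\pi^{c_1}$ in $R$ once $m \ge c_1$. By Hensel's lemma, for $m > 2c_1$, the polynomial $\Phi$ has a root in $\alpha_0 + \pi^{m - 2c_1}tR$. Thus, $c_0 = 2c_1$ works.
\end{pp}

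\begin{lemma}\label{lem:basis}
Every finite projective $\Bp(A)$-lattice $\cV \subset \Bd(A)^n$ has, over the members $U$ of some rational cover of $S$, a basis whose matrix lies in $\GL_n(R(U)[1/t])$.
\end{lemma}

\begin{proof}
First consider the completed residue pair $(\kappa,\kappa^+)$ of a point $y \in S$, with its ring $R(y)$. Since $\Bp(\kappa)$ is a discrete valuation ring, $\cV_y$ is obtained from some $t^{-N}\Bp(\kappa)^n$ by successively passing to sublattices of colength one. In a lattice with basis $g$, such a sublattice corresponds to a hyperplane of $\kappa^n$. The group $\GL_n(\kappa^+)$ acts transitively on hyperplanes and is a quotient of $\GL_n(R(y))$. So the sublattice has a basis $g\,h\,\mathrm{diag}(t,1,\dotsc,1)$ with $h \in \GL_n(R(y))$. By induction, $\cV_y$ has a basis $g_y \in \GL_n(R(y)[1/t])$.

Choose a rational neighborhood $U$ of $y$ over which $\cV$ has a basis $g_1$, and write $g_y = g_1h$ with $h \in \GL_n(\Bp(\kappa))$. Choose $N$ such that $t^Ng_1^{\pm 1}$ have entries in $\Bp$. By \eqref{eqn:R}, the $t^Ng_y^{\pm 1}$ then have entries in $R(y)$. Set $M := 2N + 1$. Each $R(U)/t^M$ is an iterated extension of copies of $\cO^+(U)$ and becomes $\Bp/t^M$ upon inverting $\varpi$. Consequently, $R(y)/t^M$ is the $\varpi$-adic completion of the $\varpi$-torsion-free ring $\varinjlim_{U \ni y} R(U)/t^M$.

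We approximate $h$ modulo $t^M$ and shrink $U$ to get a basis $g_2$ of $\cV$ over $U$ and matrices $a, b \in M_n(R(U))$ with
\[
a \equiv t^Ng_2 \quad\text{and}\quad b \equiv t^Ng_2^{-1} \pmod{t^M\Bp}.
\]
By \eqref{eqn:R}, we have $ab \in t^{2N}(1 + tM_n(R(U)))$, so $t^{-N}a \in \GL_n(R(U)[1/t])$. Moreover, $g_2^{-1}t^{-N}a \equiv 1 \bmod t$, so $t^{-N}a$ is a basis of $\cV$ over $U$.
\end{proof}

\begin{pp}[An integral model of the stack of $H$-torsors]\label{pp:X}
Choose a closed immersion of groups $G \subset \GL_n$. Since $H$ is reductive, $Y := \GL_n/H$ is smooth and affine. It contains $G/H$, so we may view $\nu$ as a map $\bG_m \to Y$. We choose a flat, affine $\cO_{K'}$-model $\cY$ of $Y$ of finite type to which both the $\GL_n$-action and $\nu$ extend. In the integral case, we take $\cY := Y$. In the generic case, we take the spectrum of the algebra generated by a small enough $\GL_n$-stable lattice in a finite-dimensional subrepresentation that generates $K'[Y]$.

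Set $\cX := [\GL_n\backslash\cY]$. An object of $\cX(B)$ is a vector bundle of rank $n$ over $B$ with a section of the associated $\cY$-bundle. It gives rise to an $H$-torsor over $B[1/\varpi]$, its \emph{generic fiber}.
\end{pp}

\begin{lemma}\label{lem:Newton}
There is a constant $c$, depending only on $\cY$, such that the following holds for every $\varpi$-adically complete, $\varpi$-torsion-free $A^+$-algebra $B$ and every $l > c$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item Every object of $\cX(B/\varpi^{l+c})$ is isomorphic modulo $\varpi^l$ to an object of $\cX(B)$.
\item Every isomorphism modulo $\varpi^{l+c}$ between objects of $\cX(B)$ agrees modulo $\varpi^l$ with an isomorphism over $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Vector bundles lift to $B$. So both claims concern points of a finitely presented affine $B$-scheme $\Spec D$ that, Zariski locally on $B$, is a base change of one of the two morphisms
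\[
\cY \to \Spec \cO_{K'} \quad\text{and}\quad \GL_n \times \cY \to \cY \times \cY, \quad (g,y) \mapsto (gy,y).
\]
In the integral case, these are smooth and $c = 0$ works. In the generic case, they are smooth after inverting $\pi$. So some $\pi^c$ kills $\mathrm{Ext}^1$ from their cotangent complexes to any module. For a presentation $D = P/J$ with $P$ a polynomial ring, this property means that multiplication by $\pi^c$ on $J/J^2$ factors through $J/J^2 \to \Omega_P \otimes_P D$. It is stable under base change and is Zariski local, so it holds for our $D$ with the same $c$. Newton's method now applies, see \cite[Section 5.4]{GR03}: a solution of $J$ modulo $\pi^{l+c}$ may be changed by a multiple of $\pi^l$ into a solution modulo $\pi^{2l}$, and the iteration converges because $l > c$.
\end{proof}

\begin{prop}\label{prop:family}
Let $Z \subset S$ be a Zariski closed subspace on which $x$ is the base point of $\Gr_G$, so that $\iota$ gives a section of $E_m$ over $Z$. For every large enough $m$, after pullback to some tower over $S$, there are a family $\cF$, a trivialization of $\cF$ over $Z$, and an isomorphism $\cF|_{s = 1} \cong E_m$ that carries this trivialization to $\iota$.
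\end{prop}

\begin{proof}
Let $\cV \subset \Bd(A)^n$ be the lattice defined by $x$. By Lemmas~\ref{lem:basis} and~\ref{lem:tower}, after replacing $S$ by a tower, there are a formal cover $\{U_i\}$ and bases $g_i \in \GL_n(R(U_i)[1/t])$ of $\cV$. The tower depends on $m$, but the constants $c_0$ and $c$ do not. Since $x$ has degree $\nu$, the point $y_i := g_i^{-1}\nu(t)$ lies in $Y(\Bp)$. Over $U_i$, the torsor $E_m$ is the fiber of $\GL_n \to Y$ above $y_i \bmod t$. By \eqref{eqn:R}, we even have
\[
g_i^{-1}g_j \in \GL_n(R(U_i \cap U_j)) \quad\text{and}\quad y_i \in \cY(R(U_i)).
\]
We reduce these data in two ways.

Modulo $t$, they glue over $\Spf A^+$ to an object $\phi_0 \in \cX(A^+)$ with generic fiber $E_m$.

Next, set $l := m - c_0$ and $\overline{A} := A^+/\varpi^l$. The rings $\overline{A}_i := \cO^+(U_i)/\varpi^l$ give a Zariski cover of $\Spec \overline{A}$. The $g_i$ reduce to elements of $\GL_n(\overline{A}_i(\!(t)\!))$ that define the same lattices on the overlaps. By Beauville--Laszlo gluing, they give a vector bundle over $\overline{A}[t]$ that is trivialized over $\overline{A}[t^{\pm 1}]$. The reductions of the $y_i$ show that the section $\nu$ of the associated $\cY$-bundle extends across $\{t = 0\}$. We obtain a $\overline{\phi} \in \cX(\overline{A}[t])$ that is identified with $\nu$ over $\overline{A}[t^{\pm 1}]$ and with $\phi_0 \bmod \varpi^l$ at $t = 0$.

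For large $m$, Lemma~\ref{lem:Newton}(a) gives a $\phi \in \cX(A^+\la t\ra)$ isomorphic to $\overline{\phi}$ modulo $\varpi^{l-c}$. Lemma~\ref{lem:Newton}(b) then gives isomorphisms
\[
\phi|_{t = 0} \cong \phi_0 \quad\text{and}\quad \phi|_{A^+\la t^{\pm 1}\ra} \cong \nu
\]
that agree with the identifications above modulo $\varpi^{l - 2c}$. Thus, the generic fiber $\cF_0$ of $\phi$ is an $H$-torsor over $A\la t\ra$ with an isomorphism $\cF_0|_{t = 0} \cong E_m$ and, since $\nu(1) = 1$, with a section along $\{t = 1\}$.

If $Z \ne \emptyset$, then $\nu = 0$ and, by \eqref{eqn:R}, the $g_i$ lie in $\GL_n(R)$ over $Z$. They compatibly identify both $\phi_0$ and $\overline{\phi}$ over $Z$ with the base point of $\cX$. Lemma~\ref{lem:Newton}(b) therefore gives a section of $\cF_0$ over $\cO(Z)\la t\ra$. It differs from $\iota$ at $t = 0$, and from our section at $t = 1$, by elements of
\[
H(Z) \cap \bigl(1 + \varpi^{l - 2c}M_n(\cO^+(Z))\bigr).
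\]
By \S\ref{pp:small}(a), such elements lift to $H(S)$ once $m$ exceeds a bound that does not depend on the tower. We use the lifts to modify the isomorphism at $t = 0$ and the section at $t = 1$ so that both differences vanish.

Choose $d > 0$ such that $d\nu$ lifts to a cocharacter of $G$, and let $\cF$ be the pullback of $\cF_0$ along $t = (1 - s)^d$. It remains to check that $\cF$ is trivial locally on $S$. By \S\ref{pp:approx}, it suffices to trivialize it over $\kappa\la s\ra$ for each completed residue field $\kappa$ of $S$. On the circle $\{|1 - s| = 1\}$, this torsor is the pullback of $G \to G/H$ along $d\nu$, so it is trivial there. By \S\ref{pp:P1}(c), it extends to $\bP^1_\kappa$. The field $\kappa$ is perfect, so every $H$-torsor over $\bA^1_\kappa$ is constant by \cite{RR84}. Ours is trivial at $s = 0$, hence is trivial.
\end{proof}

\section{No sheafification is needed}\label{sec:main}

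We can now prove the main result. The remaining input is the Schubert stratification, which supplies the admissibility required in \S\ref{sec:descent}.

\begin{thm}\label{thm:main}
Let $K$ be a nonarchimedean local field and let $G$ be a smooth affine $K$-group \textup{(}resp., a reductive $\cO_K$-group\textup{)}. For every perfectoid Tate pair $(A,A^+)$ over $K$ \textup{(}resp., over $\cO_K$\textup{)}, every $G$-torsor over $\Bp(A)$ that trivializes over $\Bd(A)$ is trivial. Equivalently,
\[
\Gr_G(A) = G(\Bd(A))/G(\Bp(A)),
\]
so that the presheaf quotient $LG/L^+G$ is a $v$-sheaf.
\end{thm}

\begin{proof}
Set $S := \Spa(A,A^+)$ and let $x = (\cE,\iota) \in \Gr_G(A)$. We need to trivialize $\cE|_A$. The last claim will then follow from \cite[Proposition 2.1]{CY24}.

\emph{Reduction to reductive $G$.} Since $A$ is reduced, $\Bp(A)$ is integrally closed in $\Bd(A)$. So the section $\iota$ of the finite scheme $\cE/G^0$ extends over $\Bp(A)$, and we may assume that $G$ is connected. If $K$ has characteristic $p$, then the perfect ring $A$ is a $K^{1/q}$-algebra for every power $q$ of $p$. The ring $\Bp(A)$ maps to its counterpart for $K^{1/q}$, compatibly with the maps to $A$, and $\xi$ maps to a unit multiple of the $q$-th power of its counterpart. We may thus replace $K$ by $K^{1/q}$. Hence, in any characteristic, we may assume that $G$ is an extension of a reductive group by a split unipotent group. The latter has no nontrivial torsors over $A$, so we may assume that $G$ is reductive.

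\emph{Reduction to a simply connected derived group.} The components of $\Gr_G$ are indexed by the Galois module $\pi_1(G)$. After decomposing $S$ into finitely many clopens and passing to finite separable (resp., unramified) extensions of $K$ over which these are defined, $x$ lies in the component of a Galois invariant element of $\pi_1(G)$. Choose a $z$-extension $\wt{G} \to G$ over $K$ (resp., over $\cO_K$), that is, a central extension by an induced torus such that the derived group of $\wt{G}$ is simply connected. Permutation lattices have vanishing $H^1$, so our invariant element lifts to an invariant element of $\pi_1(\wt{G})$. The map $\Gr_{\wt{G}} \to \Gr_G$ identifies the corresponding components, see \cite[Section VI.11]{FS24}: on each Schubert variety, it is proper and bijective on geometric points. So we may assume that the derived group $H$ of $G$ is simply connected and that $x$ has degree $\nu$ for a cocharacter $\nu$ of $G/H$. It now suffices to prove the following in the setting of \S\ref{sec:degenerate}:
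\begin{equation}\label{eqn:goal}
\text{the $H$-torsor $E_m$ is trivial for all large $m$.}
\end{equation}

\emph{Reduction to an absolutely almost simple $H$.} Write $H = \prod_j \Res_{K_j/K} H_j$ with absolutely almost simple $H_j$, and likewise with rings of integers in the integral case. Then $E_m$ amounts to a tuple of $H_j$-torsors over the perfectoid rings $A_j := A \otimes_{\cO_K} \cO_{K_j}$. After base change to $K_j$ (resp., to $\cO_{K_j}$), the group $H_j$ is a direct factor of $H$. Let $G_j$ be the quotient of the base change of $G$ by the complementary factor. The $j$-th member of the tuple is the torsor $E_m$ attached to the image of $x$ in $\Gr_{G_j}(A_j)$. Thus, in \eqref{eqn:goal}, we may assume that $H$ is absolutely almost simple, now with $K' = K_j$.

\emph{An admissible subspace.} We claim that we may arrange for $x$ to be the base point on some admissible $Z \subset S$. In the integral case, $H$ is quasi-split, so the chain $\emptyset \subset V(\pi) \subset S$ shows that $Z = \emptyset$ works.

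Consider the generic case. If $\nu$ lifts to a central cocharacter $\nu_0$ of $G$, which is then unique and hence defined over $K'$, we replace $\iota$ by $\iota\nu_0(t)$ and $\nu$ by $0$. This does not change $E_m$, and the new point of $\Gr_G(A)$ does not depend on $m$. We may thus assume that, at each geometric point of $S$, the dominant cocharacter $\mu$ that gives the Schubert cell of $x$ is either zero or noncentral. Set
\[
Z_a := \{\ell(\mu) \le a\} \subset S \quad\text{for $a \ge 0$}, \quad\text{where}\quad \ell(\mu) := \textstyle\sum_{\alpha > 0} \la \alpha, \mu\ra.
\]
If $e$ is the number of positive roots, then $\ell(\mu)$ is the order of the pole of the lattice $\bigwedge^e \mathrm{ad}(\cE)$ relative to $\bigwedge^e \mathrm{Lie}(G) \otimes \Bp$. Hence $Z_a = S$ for large $a$. By descending induction, $Z_{a-1}$ is Zariski closed in $Z_a$: it is cut out by the coefficients of $\xi^{-a}$ in the coordinates of generators of this lattice. On $Z := Z_0$, we have $\mu = 0$, so $x$ is the base point there.

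Let $T$ be an affinoid perfectoid over $Z_a \setminus Z_{a-1}$ with $a \ge 1$. Distinct $\mu$ with the same $\ell(\mu)$ are incomparable in the dominance order, and Schubert varieties are closed. So, after a base change that splits $G$, the space $T$ is a finite disjoint union of clopens, each of which maps to a single Schubert cell. The cell of $\mu$ has a canonical Bia{\l}ynicki-Birula map to the variety of parabolics of the type of $\mu$, see \cite[Proposition 19.4.2]{SW20} and \cite[Proposition VI.2.4]{FS24}. By Galois descent, we obtain a parabolic subgroup of $H_{\cO(T)}$. It is fiberwise proper because $\mu$ is noncentral. Since $H$ is absolutely almost simple, $H_{\cO(T)}$ is totally isotropic. Thus, $Z$ is admissible.

\emph{Conclusion.} For large $m$, Proposition~\ref{prop:family} gives a family $\cF$ over a tower $\wt{S} \to S$ with a trivialization over the preimage of $Z$. By Theorem~\ref{thm:homotopy}, this trivialization extends over $\wt{S}$. Its value at $s = 1$ is a section of $E_m$ over $\wt{S}$ that extends the pullback of $\iota \in E_m(Z)$. Proposition~\ref{prop:descent} then gives a section of $E_m$ over $S$, which proves \eqref{eqn:goal}.
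\end{proof}

\begin{rem}\label{rem:Iwahori}
Over $\cO_K$, reductivity cannot be dropped, even for parahoric groups. Let $G$ be the standard Iwahori model of $\GL_2$, and let $A$ be a perfectoid $k$-algebra with a nontrivial line bundle $L$ that is a quotient of $A^2$. The lattice chain
\[
\ker(W_{\cO_K}(A)^2 \to L) \subset W_{\cO_K}(A)^2
\]
is a point of $\Gr_G(A)$, and its torsor is nontrivial because it determines $L$. For instance, one may take for $A$ the completed perfection of $A_0(\!(\varpi)\!)$, where $\Spec A_0 = \mathrm{SL}_{2,\,k}/\bG_m$. Indeed, the tautological line bundle has infinite order in $\mathrm{Pic}(A_0) \cong \mathrm{Pic}(A_0(\!(\varpi)\!))$, so it remains nontrivial over $A$ by \S\ref{pp:approx}, which applies equally well to $\bG_m$-torsors.
\end{rem}

What does extend to parahoric groups is the theorem of \v{C}esnavi\v{c}ius and Youcis. This answers the question in \cite[Remark 3.2]{CY24}.

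\begin{prop}\label{prop:parahoric}
For a parahoric $\cO_K$-group $G$, the sheaf $\Gr_G$ is the sheafification of $LG/L^+G$ for the analytic topology.
\end{prop}

\begin{proof}
As in \cite[Section 3]{CY24}, by \S\ref{pp:approx}, it suffices to show that $LG(\kappa) \to \Gr_G(\kappa)$ is surjective for every perfectoid field $\kappa$ over $\cO_K$. If $\pi \ne 0$ in $\kappa$, then this is a case of Theorem~\ref{thm:main}. Otherwise, $\Gr_G(\kappa)$ is the set of $\kappa$-points of the Witt vector affine flag variety of $G$ over $k$, see \cite[Section 1.4]{Zhu17}.

Choose an Iwahori model of $G_K$ over $\cO_K$, and let $I^+$ be the pro-unipotent radical of its positive loop group. By the Bruhat decomposition, over $\overline{k}$ the flag variety is a disjoint union of $I^+$-orbits, each the isomorphic image of a product of affine root groups. In particular, the orbit maps have sections, so the stabilizers are connected. A $\kappa$-point lies in a unique orbit $O$, which is therefore defined over a finite subfield $k' \subset \kappa$.

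By Lang's theorem, $O$ has a $k'$-point. By Lang's theorem again, since $G_k$ is connected, this point lifts to $LG(k')$. The action of $I^+$ on $O$ factors through a finite-dimensional unipotent quotient with connected kernel, and connected unipotent groups have no nontrivial torsors over the perfect field $\kappa$. Thus, $I^+(\kappa)$ acts transitively on $O(\kappa)$, so all of $O(\kappa)$ lifts to $LG(\kappa)$.
\end{proof}

\end{document}
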